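\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\emptyset}{\varnothing}

\title{A Short Proof of the Sum-of-Squares Lower Bound\\ for the Planted Clique Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

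\begin{abstract}
We give a short, self-contained proof of a theorem of Barak, Hopkins, Kelner, Kothari, Moitra and Potechin: on a random graph from $G(n,1/2)$, the degree $d$ Sum-of-Squares relaxation of maximum clique has value at least $n^{1/2-c\sqrt{d/\log n}}$ with high probability. We keep their pseudo-calibrated moments, but never factor the moment matrix. The matrix is positive definite when the density of the planted clique is close to zero, so it is enough to show that it stays \emph{nonsingular} as the density grows. This follows from a single inclusion--exclusion identity and a contraction argument.
\end{abstract}

\section{Introduction}

The \emph{planted clique} problem \cite{Jer92,Kuc95} asks us to find a clique of size $\omega$ that has been added to a random graph from $G(n,1/2)$. The random graph has cliques of only logarithmic size, yet the known polynomial-time algorithms need $\omega=\Omega(\sqrt n)$ \cite{AKS98}. Much of the evidence that this gap is real comes from lower bounds for convex relaxations, and in particular for the \emph{Sum-of-Squares} (SoS) hierarchy. After the partial results of \cite{MPW15,DM15,HKPRS16}, Barak, Hopkins, Kelner, Kothari, Moitra and Potechin \cite{BHK} showed that degree $o(\log n)$ does not improve on the exponent $1/2$. This paper gives a new proof of their theorem.

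\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $c$ such that the following holds for all large $n$, with probability at least $1-n^{-10\log n}$ over $G\sim G(n,1/2)$. For every $d\ge1$ and every $0\le\omega\le n^{1/2-c\sqrt{d/\log n}}$, the graph $G$ has a degree $d$ clique pseudo-distribution of value $\omega$.
\end{theorem}

Pseudo-distributions are the feasible points of the relaxation (Definition~\ref{def:pd}). With logarithms to base $2$ we obtain $c=30$. By a union bound, the clique number of $G$ is at most $10\log n\le 2^{\sqrt{\log n}}$ except with probability $n^{-10\log n}$. So the integrality gap, as a ratio, is at least $n^{1/2-(c+1)\sqrt{d/\log n}}$.

The hard part of the theorem is to show that a moment matrix is positive semidefinite. In \cite{BHK} each Fourier term of that matrix is cut into three pieces, which gives an approximate factorization $\mathcal L\mathcal Q\mathcal L^{\top}$. The product contains unwanted \emph{intersection terms}, in which the pieces overlap and edges cancel. These are factored again, through $2d$ rounds. The resulting coefficients are controlled by a tradeoff lemma relating intersections, separator sizes, lost paths and isolated vertices.

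To our knowledge, the later nearly tight bounds for general degree also rest on an approximate diagonalization. Pang \cite{Pang21} reworked it to enforce an exact size constraint. Potechin and Rajendran \cite{PR20} turned it into general machinery, and versions of the tradeoff lemma appear in \cite{JPRTX21,JPRX23,KPX24}. The recent extension to several cliques \cite{MR26} follows the same scheme. Sharper bounds are known by more direct arguments at degree four \cite{HKPRS16,XFQT26}.

Our proof cuts each Fourier term once, into two pieces. It needs no factorization, no analysis of intersection terms and no tradeoff lemma. The only probabilistic input is the standard norm bound for graph matrices, which we prove in Appendix~\ref{app:norms}. No earlier result is used as a black box.

\begin{remark}[Sources]
The pseudo-expectation, ribbons, and the idea of cutting at a leftmost minimum separator are from \cite{BHK}. We establish the cut by the usual submodular uncrossing argument. The norm bound is due to Medarametla and Potechin \cite{MP16,AMP}, and our proof of it counts first and last appearances of vertices in the manner of \cite{KPX24,Xu24}. The contraction is modeled on the Kirkwood--Salsburg and Gruber--Kunz equations of statistical mechanics \cite{Rue69,GK71}. Our contribution is to approach positivity through nonsingularity, and to find a closed system of equations for the kernel (Lemma~\ref{lem:recursion}).
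\end{remark}

\begin{remark}[The size constraint]
As in \cite{BHK}, the size constraint is $\pE[\sum_i x_i]=\omega$. We do not treat the variant of \cite{Pang21}, in which $\sum_i x_i=\omega$ is imposed as a polynomial identity.
\end{remark}

\section{Positivity from Nonsingularity: An Overview}

This section is informal and ignores truncation. The proofs do not depend on it.

Write $p=\omega/n$. The pseudo-calibrated moments are $Z(U)=\sum_T p^{|U\cup V(T)|}\chi_T$, where $T$ ranges over edge sets and $\chi_T$ is the corresponding Fourier character of $G$. Restricted to cliques, the moment matrix $\cM(U,J)=Z(U\cup J)$ is positive definite for very small $p$. Its eigenvalues move continuously with $p$, so it can lose positivity only by becoming singular.

\subsection{Warm Up: Degree Zero}

In degree zero $\cM$ is the number $Z(\emptyset)$. Here is a roundabout way to see that it is not zero. Given $U\neq\emptyset$ and $T$, let $W$ be the set of vertices reachable from $U$, and let $T_0$ be the part of $T$ inside $W$. The rest of $T$ is arbitrary except that it avoids $W$. Inclusion--exclusion expresses this avoidance in terms of $Z$ itself:
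\[
Z(U)=\sum_{(W,T_0)}\Big(\frac p{1-p}\Big)^{|W|}\chi_{T_0}\sum_{R\subseteq W}(-1)^{|R|}Z(R).
\]
The matrix of this system has small norm, because each vertex of $W$ contributes a factor of about $p\sqrt n\ll1$. If $Z(\emptyset)$ were zero, then $Z$ would be a fixed point of a linear contraction. It would therefore vanish, although $Z(\{i\})\approx p$.

\subsection{The General Case}

Suppose now that $\cM f=0$. We cut each term of $\cM(U,J)$ at the minimum separator $C$ closest to $U$. The part beyond the cut is no longer arbitrary, since it must link $C$ to $J$ by disjoint paths. So we introduce more unknowns. For $S\subseteq U$, let $F(S,U)$ be the part of $(\cM f)(U)$ in which $S$ is linked to $J$. These unknowns satisfy a closed system
\[
F(S,U)-F(U,U)=(KF)(S,U),
\]
where $K$ again has small norm. Thus $F(S,U)$ hardly depends on $S$. But for every $U$, some choice of $S$ gives zero. If $U$ indexes a row of $\cM$, then $F(\emptyset,U)=(\cM f)(U)=0$. If $U$ is larger than that, then it cannot be linked to any $J$, and $F(U,U)=0$. Hence $F=0$. On the other hand, the values $F(U,U)$ recover $f$ up to scaling and a small error, so $f=0$.

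\section{Preliminaries}

\subsection{Notation}

Logarithms are to base $2$, and $n$ exceeds a large absolute constant. We use $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. For $I\subseteq[n]$ let $x_I=\prod_{i\in I}x_i$.

Put $G_e=1$ if $e$ is an edge of $G$, and $G_e=-1$ otherwise. An \emph{edge set} is any $T\subseteq\binom{[n]}2$. Its set of endpoints is $V(T)$, and $\chi_T=\prod_{e\in T}G_e$. The quantity
\[
\kappa(I)=\sum_{T\subseteq\binom I2}\chi_T=\prod_{e\in\binom I2}(1+G_e)
\]
is at least $1$ if $I$ is a clique of $G$, and is $0$ otherwise. Sets of size at most one are cliques.

We use randomness only in Lemma~\ref{lem:shape}, whose conclusion holds with probability at least $1-n^{-10\log n}$ and involves no parameter other than $n$. We call $G$ \emph{good} if that conclusion holds.

\subsection{Separators and Linked Sets}

For an edge set $T$ and vertex sets $S,X$, define
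\[
\Gamma_T(S,X)=S\cup X\cup\{v: v\text{ has a $T$-neighbor in }X\},\qquad b_T(S,X)=|\Gamma_T(S,X)|-|X|.
\]
If $X$ is disjoint from $J$, then $\Gamma_T(S,X)\setminus X$ separates $S$ from $J$, and $b_T(S,X)$ is the size of this separator.

\begin{definition}[Linked Set]
A set $S$ is \emph{linked to $J$ in $T$} if $b_T(S,X)\ge|S|$ for every $X\subseteq[n]\setminus J$.
\end{definition}

This is the cut form of having $|S|$ disjoint paths from $S$ to $J$. We will not need the paths. The empty set is always linked.

\begin{fact}\label{fact:linked}
If $S$ is linked to $J$ in $T$, then $|S|\le|J|$ and $S\subseteq J\cup V(T)$.
\end{fact}
\begin{proof}
We have $b_T(S,[n]\setminus J)\le|J|$. A vertex $v\in S\setminus(J\cup V(T))$ would give $b_T(S,\{v\})=|S|-1$.
\end{proof}

\subsection{The Sum-of-Squares Relaxation}

\begin{definition}[Pseudo-distribution]\label{def:pd}
A \emph{degree $d$ clique pseudo-distribution} for $G$ is a linear functional $\pE$ on real polynomials of degree at most $d$ in $x_1,\dots,x_n$ such that:
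\begin{enumerate}
\item $\pE[1]=1$;
\item $\pE[(x_i^2-x_i)q]=0$ for each vertex $i$, and $\pE[x_ix_jq]=0$ for each non-edge $\{i,j\}$, whenever $\deg q\le d-2$;
\item $\pE[q^2]\ge0$ whenever $\deg q\le d/2$.
\end{enumerate}
Its \emph{value} is $\pE[\sum_ix_i]$.
\end{definition}

\section{The Pseudo-expectation}

It is convenient to build a pseudo-distribution of degree $2d$. It restricts to one of degree $d$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Parameters.} We assume $1\le d\le(\log n)/3600$ and set
\[
\tau=\big\lceil\sqrt{d\log n}\,\big\rceil,\qquad \beta=2^{13\tau}\sqrt n,\qquad p_0=2^{-27\tau}/\sqrt n.
\]
The density $p$ ranges over $(0,p_0]$, and $\delta=\beta p$. These choices give
\[
2d\le\tau\le\tfrac1{50}\log n,\qquad \beta^d\le n^d\le2^{\tau^2},\qquad \delta\le2^{-14\tau}.
\]
\end{minipage}}
\end{center}

\subsection{The Moments and the Linear Constraints}

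\begin{definition}[Pseudo-calibrated Moments \cite{BHK}]
For $|I|\le2d$, let
\[
\pE_p[x_I]=\sum_{T:\ |I\cup V(T)|\le\tau}p^{|I\cup V(T)|}\chi_T.
\]
Extend $\pE_p$ to all polynomials of degree at most $2d$ by linearity and the rule $x_i^2=x_i$.
\end{definition}

\begin{lemma}\label{lem:clique}
For every $G$ and $|I|\le2d$, there is a polynomial $g_I$ with $g_I(0)=1$ such that $\pE_p[x_I]=\kappa(I)\,p^{|I|}g_I(p)$. In particular, $\pE_p$ satisfies condition 2 of Definition~\ref{def:pd} in degree $2d$.
\end{lemma}
\begin{proof}
Edges inside $I$ do not affect $I\cup V(T)$, so summing over them gives the factor $\kappa(I)$. Among the sets $T$ with no edge inside $I$, only $T=\emptyset$ has $I\cup V(T)=I$.
\end{proof}

The next lemma is proved in Section~\ref{sec:normalization}.

\begin{lemma}\label{lem:normalization}
If $G$ is good, then $\pE_p[1]>0$ and $\pE_p[\sum_ix_i]/\pE_p[1]\ge pn/2$.
\end{lemma}

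\subsection{Proof of the Main Theorem}

\begin{definition}[Moment Matrix]
Let $\cM_p$ be the symmetric matrix, indexed by the cliques of $G$ of size at most $d$, with entries $\cM_p(I,J)=\pE_p[x_{I\cup J}]$.
\end{definition}

The theorem reduces to the following statement, which occupies Sections~\ref{sec:recursion} and~\ref{sec:nonsingular}.

\begin{lemma}\label{lem:nonsingular}
If $G$ is good, then $\cM_p$ is nonsingular for every $p\in(0,p_0]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=30$ and fix a good graph $G$. If $d>(\log n)/3600$, then $\omega\le1$, and an actual distribution on the cliques $\emptyset$ and $\{1\}$ has value $\omega$. So assume $d\le(\log n)/3600$.

Let $D_p$ be diagonal with entries $p^{-|I|/2}$. If $I\ne J$ then $|I\cup J|>(|I|+|J|)/2$. By Lemma~\ref{lem:clique}, as $p\to0$ the matrix $D_p\cM_pD_p$ therefore tends to the diagonal matrix with entries $\kappa(I)\ge1$. So $\cM_p$ is positive definite for all small $p>0$. Its least eigenvalue is continuous in $p$, and by Lemma~\ref{lem:nonsingular} it has no zero in $(0,p_0]$. Hence $\cM_{p_0}$ is positive definite.

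If $\deg q\le d$, then by Lemma~\ref{lem:clique} we have $\pE_{p_0}[q^2]=f^\top\cM_{p_0}f\ge0$, where $f$ lists the coefficients of cliques in the multilinear reduction of $q$. By Lemmas~\ref{lem:clique} and~\ref{lem:normalization}, $\pE_{p_0}/\pE_{p_0}[1]$ is a degree $2d$ pseudo-distribution of value at least
\[
p_0n/2=2^{-27\tau-1}\sqrt n\ge2^{-30\sqrt{d\log n}}\sqrt n=n^{1/2-30\sqrt{d/\log n}}.
\]
Convex combinations with evaluation at $x=0$ give all smaller nonnegative values.
\end{proof}

\section{An Exact Linear System for the Moments}\label{sec:recursion}

Everything in this section holds for every graph $G$.

\subsection{Cutting at the Leftmost Separator}

\begin{definition}[Left Piece]
A \emph{left piece at $U$} is a vertex set $W$ together with an edge set $T_0$, all of whose edges meet $W$, such that
\[
b_{T_0}(U,X)>b_{T_0}(U,W)\qquad\text{for all }X\subsetneq W.
\]
Its \emph{boundary} is $C=\Gamma_{T_0}(U,W)\setminus W$. It \emph{passes} a set $S\subseteq U$ if $b_{T_0}(S,X)\ge|S|$ for all $X\subseteq W$.
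\end{definition}

Each vertex of $W$ lies in $U\cup V(T_0)$, since otherwise removing it from $W$ would not change $b_{T_0}(U,W)$. Thus
\begin{equation}\label{eq:piece}
U\cup V(T_0)=W\sqcup C\qquad\text{and}\qquad |C|=b_{T_0}(U,W).
\end{equation}
There is exactly one left piece with $W=\emptyset$. It has boundary $U$ and passes every $S\subseteq U$.

\begin{lemma}[Cut Lemma]\label{lem:cut}
Fix $U,J\subseteq[n]$. For every edge set $T$ there is exactly one triple $(W,T_0,T_1)$ with $T=T_0\cup T_1$ such that:
\begin{enumerate}
\item[(a)] $(W,T_0)$ is a left piece at $U$;
\item[(b)] its boundary $C$ is linked to $J$ in $T_1$;
\item[(c)] $W$ is disjoint from $J\cup V(T_1)$.
\end{enumerate}
Moreover, a set $S\subseteq U$ is linked to $J$ in $T$ if and only if $(W,T_0)$ passes $S$.
\end{lemma}

\begin{proof}
In this proof $W$ and $X$ range over subsets of $[n]\setminus J$, and we abbreviate $\Gamma=\Gamma_T$ and $b=b_T$. A triple is determined by $W$, because $T_0$ must consist of the edges of $T$ that meet $W$, and $T_1$ of the others. For any $W$, split $T$ in this way and put $C=\Gamma(U,W)\setminus W$. Then (c) holds. For $X\subseteq W$ we have $b(\cdot,X)=b_{T_0}(\cdot,X)$. For every $X$ we have
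\[
\Gamma(U,W\cup X)\setminus(W\cup X)=\Gamma_{T_1}(C,X)\setminus X,
\]
so that $b(U,W\cup X)=b_{T_1}(C,X)$. Hence (a) and (b) are equivalent to
\[
\text{(a$'$)}\ \ b(U,X)>b(U,W)\text{ for all }X\subsetneq W,\qquad
\text{(b$'$)}\ \ b(U,W\cup X)\ge b(U,W)\text{ for all }X.
\]
An inclusion-minimal minimizer of $b(U,\cdot)$ satisfies both. This proves existence.

Now let $S\subseteq U$. The sets $\Gamma(S,X)$ and $\Gamma(U,W)$ have union $\Gamma(U,W\cup X)$, and their intersection contains $\Gamma(S,W\cap X)$. Therefore
\[
b(S,W\cap X)+b(U,W\cup X)\le b(S,X)+b(U,W).
\]
If $W$ satisfies (b$'$), it follows that
\begin{equation}\label{eq:uncross}
b(S,W\cap X)\le b(S,X)\qquad\text{for all }X.
\end{equation}
So to decide whether $S$ is linked to $J$ it suffices to test the sets $X\subseteq W$. This is the last assertion of the lemma.

Finally, suppose $W$ and $W'$ both satisfy (a$'$) and (b$'$). By \eqref{eq:uncross}, $b(U,W\cap W')\le b(U,W')$. Condition (a$'$) for $W'$ then forces $W'\subseteq W$, and by symmetry $W=W'$.
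\end{proof}

\subsection{The Extended Moment Matrix}

A \emph{pair} is a tuple $(S,U)$ with $S\subseteq U\subseteq[n]$. Let $z$ be a formal variable.

\begin{definition}[Extended Moment Matrix]
The matrix $\cA=\sum_{t\ge0}z^tA_t$ has a row for each pair $(S,U)$, a column for each set $J$ with $|J|\le d$, and entries
\[
\cA(S,U;J)=\sum_{T:\ S\text{ is linked to }J\text{ in }T}z^{|U\cup J\cup V(T)|}\chi_T.
\]
Its truncation at density $p$ is the real matrix $A=\sum_{t=0}^\tau p^tA_t$.
\end{definition}

From the definition of $\pE_p$ and Fact~\ref{fact:linked},
\begin{equation}\label{eq:rows}
A(\emptyset,U;J)=\pE_p[x_{U\cup J}]\ \text{ if }|U|\le d,\qquad\qquad \cA(S,U;J)=0\ \text{ if }|S|>d.
\end{equation}
We define two operators on vectors $F$ indexed by pairs:
\begin{align}
(\Delta F)(S,U)&=F(S,U)-F(U,U),\notag\\
(\cK F)(S,U)&=\sum_{(W,T_0)}\Big(\frac z{1-z}\Big)^{|W|}\chi_{T_0}\sum_{R\subseteq W}(-1)^{|R|}F(C,C\cup R).\label{eq:K}
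\end{align}
The outer sum in \eqref{eq:K} is over the left pieces at $U$ that pass $S$, have $W\ne\emptyset$, and have a boundary $C$ of size at most $d$. Expanding in powers of $z$ gives $\cK=\sum_{j\ge1}z^jK_j$, with no constant term.

\begin{lemma}\label{lem:recursion}
As formal power series, $\Delta\cA=\cK\cA$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} to each term of $\cA(S,U;J)$. The sets $T_0$ and $T_1$ are disjoint, so $\chi_T=\chi_{T_0}\chi_{T_1}$. Write $V_1=J\cup V(T_1)$. Fact~\ref{fact:linked} gives $C\subseteq V_1$, and then \eqref{eq:piece} gives $U\cup J\cup V(T)=W\sqcup V_1$. Thus
\begin{equation}\label{eq:split}
\cA(S,U;J)=\sum_{\substack{(W,T_0)\text{ a left piece}\\ \text{at $U$ passing }S}}z^{|W|}\chi_{T_0}\sum_{\substack{T_1:\ C\text{ is linked}\\ \text{to $J$ in }T_1}}\mathbf 1[W\cap V_1=\emptyset]\,z^{|V_1|}\chi_{T_1}.
\end{equation}
For any two sets $W$ and $V_1$,
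\[
\sum_{R\subseteq W}(-1)^{|R|}z^{|R\cup V_1|}=z^{|V_1|}\prod_{w\in W}\big(1-z^{\mathbf 1[w\notin V_1]}\big)=(1-z)^{|W|}\,\mathbf 1[W\cap V_1=\emptyset]\,z^{|V_1|}.
\]
Since $R\cup V_1=(C\cup R)\cup J\cup V(T_1)$, the inner sum in \eqref{eq:split} equals
\[
(1-z)^{-|W|}\sum_{R\subseteq W}(-1)^{|R|}\cA(C,C\cup R;J).
\]
The piece with $W=\emptyset$ contributes $\cA(U,U;J)$. Pieces with $|C|>d$ contribute zero, by \eqref{eq:rows}. The remaining pieces contribute $(\cK\cA)(S,U;J)$.
\end{proof}

\section{\texorpdfstring{$\cM_p$}{M} is Nonsingular}\label{sec:nonsingular}

Throughout this section $G$ is good and $p\in(0,p_0]$. We combine Lemma~\ref{lem:recursion} with two estimates, both direct applications of the graph matrix norm bound.

\begin{lemma}\label{lem:coefficients}
For $1\le j\le\tau$, we have $\|A_j\|\le\beta^j$ and $\|K_j\|\le\beta^j$.
\end{lemma}

\begin{lemma}\label{lem:lower}
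If $f$ is a unit vector supported on cliques of size at most $d$, then $\|Af\|\ge p^d/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:nonsingular}]
Suppose that $\cM_pf=0$ for a unit vector $f$. Extend $f$ by zero to all sets of size at most $d$, and put $F=Af$.

We first bound $F$ in terms of $\Delta F$. If $|U|\le d$, then \eqref{eq:rows} gives $F(\emptyset,U)=\sum_J\pE_p[x_{U\cup J}]f(J)$. This is zero by assumption when $U$ is a clique, and by Lemma~\ref{lem:clique} when it is not. If $|U|>d$, then \eqref{eq:rows} gives $F(U,U)=0$. So in both cases
\[
F(S,U)=(\Delta F)(S,U)-\mathbf 1[|U|\le d]\,(\Delta F)(\emptyset,U).
\]
A set of size at most $d$ has at most $2^d$ subsets, and therefore
\begin{equation}\label{eq:first}
\|F\|\le(1+2^{d/2})\|\Delta F\|\le2^\tau\|\Delta F\|.
\end{equation}

Next we bound $\Delta F$ in terms of $F$. Let $K=\sum_{j=1}^\tau p^jK_j$. Keeping the terms of degree at most $\tau$ in Lemma~\ref{lem:recursion} and setting $z=p$, we get
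\[
\Delta A=KA-\sum_{\substack{1\le j,t\le\tau\\ j+t>\tau}}p^{j+t}K_jA_t.
\]
By Lemma~\ref{lem:coefficients}, $\|K\|\le2\delta$, and each term of the last sum has norm at most $\delta^{\tau+1}$. Hence
\begin{equation}\label{eq:second}
\|\Delta F\|\le2\delta\|F\|+\tau^2\delta^{\tau+1}.
\end{equation}

Since $\delta\le2^{-14\tau}$, inequalities \eqref{eq:first} and \eqref{eq:second} give $\|F\|\le2^{\tau+1}\tau^2\delta^{\tau+1}\le\delta^\tau$. But $\tau-d\ge\tau/2$, so
\[
\delta^\tau=p^d\beta^d\delta^{\tau-d}\le p^d\,2^{\tau^2}\,2^{-7\tau^2}<p^d/2.
\]
This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Ribbons and Their Norms}

\begin{definition}[Ribbon]
A \emph{ribbon} $\cR$ consists of a left pair $(S,U)$, a right pair $(S',U')$ and an edge set $T$. Its vertex set is $V=U\cup U'\cup V(T)$. It is \emph{$j$-light} if $|V|\le2\tau$ and there is a set $C\subseteq V$, called a \emph{core}, such that:
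\begin{enumerate}
\item $|V\setminus C|\le j$;
\item no edge of $T$ lies inside $C$;
\item $b_T(U,X)\ge|C|$ for every $X\subseteq V\setminus U'$.
\end{enumerate}
\end{definition}

\begin{definition}[Light Matrix]
A matrix indexed by pairs is \emph{$j$-light} if its entries have the form $\sum_\cR a(\cR)\chi_T$, summed over the ribbons whose left and right pairs are the row and column indices. The coefficients $a(\cR)$ must be invariant under permutations of $[n]$, satisfy $|a(\cR)|\le2^j$, and vanish unless $\cR$ is $j$-light. A set $J$ used as an index stands for the pair $(\emptyset,J)$.
\end{definition}

We use the norm bound in the following form, proved in Appendix~\ref{app:norms}.

\begin{lemma}\label{lem:light}
If $G$ is good and $j\ge1$, then every $j$-light matrix has norm at most $\beta^j$.
\end{lemma}

None of our definitions refers to the names of vertices, so permutation invariance is automatic in each application below.

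\subsection{Bounding the Coefficients---Proof of Lemma~\ref{lem:coefficients}}

\begin{proof}
The ribbons of $A_j$ have $j$ vertices and coefficient $1$. They are $j$-light with empty core.

A term of $K_j$ in \eqref{eq:K} is a ribbon with left pair $(S,U)$, right pair $(C,C\cup R)$ and edge set $T_0$. By \eqref{eq:piece} its vertex set is $W\sqcup C$, so the ribbon determines $W$ and $R$. Its coefficient is $(-1)^{|R|}\binom{j-1}{|W|-1}$, which has absolute value at most $2^j$ and vanishes unless $|W|\le j$. In that case there are at most $j+d\le2\tau$ vertices. The boundary $C$ is a core, because every edge meets $W$, and $b_{T_0}(U,X)\ge b_{T_0}(U,W)=|C|$ for all $X\subseteq W$.

So both matrices are $j$-light, and Lemma~\ref{lem:light} applies.
\end{proof}

\subsection{Recovering \texorpdfstring{$f$ from $Af$}{f from Af}---Proof of Lemma~\ref{lem:lower}}

\begin{proof}
Let $|U|\le d$. Edges inside $U$ affect neither $\Gamma_T(U,X)$ nor $U\cup J\cup V(T)$. Summing over these edges gives
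\[
A(U,U;J)=\kappa(U)\,p^{|U|}B(U,J),\qquad B=\sum_{j=0}^\tau p^jB_j.
\]
Here $B_j(U,J)$ is the sum of $\chi_T$ over the edge sets $T$ with no edge inside $U$, in which $U$ is linked to $J$, and for which $|U\cup J\cup V(T)|=|U|+j\le\tau$.

For $j=0$ these conditions force $T=\emptyset$ and $J\subseteq U$, and then $J=U$ by Fact~\ref{fact:linked}. Since $U$ is linked to itself, $B_0$ is the identity. For $j\ge1$ the matrix $B_j$ is $j$-light, with $U$ as the core of each ribbon. Lemma~\ref{lem:light} gives $\|Bf-f\|\le2\delta\le1/2$. As $f$ is supported on cliques, the restriction of $Bf$ to cliques has norm at least $1/2$. On cliques $\kappa(U)p^{|U|}\ge p^d$, so the coordinates $(U,U)$ of $Af$ alone have norm at least $p^d/2$.
\end{proof}

\subsection{The Objective Value---Proof of Lemma~\ref{lem:normalization}}\label{sec:normalization}

\begin{proof}
By \eqref{eq:rows}, $\pE_p[1]$ and $\pE_p[x_i]$ are entries in the column $J=\emptyset$ of $A$. The corresponding entries of $A_0+pA_1$ are $1$ and $p$, and $\|A-A_0-pA_1\|\le2\delta^2$ by Lemma~\ref{lem:coefficients}. Hence $|\pE_p[1]-1|\le2\delta^2$ and, by Cauchy--Schwarz,
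\[
\Big|\sum_i\pE_p[x_i]-pn\Big|\le2\delta^2\sqrt n=2^{26\tau+1}p\sqrt n\cdot pn\le2^{1-\tau}pn.
\]
Both claims follow, since $\tau\ge\sqrt{\log n}$ is large.
\end{proof}

\appendix

\section{Norms of Graph Matrices}\label{app:norms}

The bound below is a form of the theorem of \cite{MP16,AMP}. We prove it by the trace method.

\subsection{A Single Shape}

A \emph{shape} $\alpha$ on $t$ vertices consists of an edge set $H\subseteq\binom{[t]}2$ and two sets $P,Q$ with $P\cup Q\cup V(H)=[t]$. Its \emph{separator size} is
\[
k=\min_{X\subseteq[t]\setminus Q}b_H(P,X).
\]
Taking $X=\emptyset$ and $X=[t]\setminus Q$ shows that $k\le|P|$ and $k\le|Q|$. The \emph{graph matrix} of $\alpha$ has entries $M_\alpha(I,J)=\sum_\phi\chi_{\phi(H)}$, summed over the increasing maps $\phi:[t]\to[n]$ with $\phi(P)=I$ and $\phi(Q)=J$.

\begin{lemma}\label{lem:shape}
With probability at least $1-n^{-10\log n}$, every shape $\alpha$ on $t\le\log n$ vertices, with separator size $k$, satisfies
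\[
\|M_\alpha\|\le4\big(\sqrt n\log^4n\big)^{t-k}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha$, with $t\ge1$ since the case $t=0$ is trivial, and let $\ell=\lceil6\log^2n\rceil$. We have
\[
\|M_\alpha\|^{2\ell}\le\Tr(M_\alpha M_\alpha^\top)^\ell=\sum_{\phi_1,\dots,\phi_{2\ell}}\ \prod_{i=1}^{2\ell}\chi_{\phi_i(H)}.
\]
The sum is over sequences of increasing maps in which, cyclically, $\phi_i$ and $\phi_{i+1}$ agree on $Q$ for odd $i$ and on $P$ for even $i$. Call a sequence \emph{paired} if every edge that occurs in some $\phi_i(H)$ occurs in at least two of them. A term has expectation at most $1$ if its sequence is paired, and $0$ otherwise.

Consider a paired sequence. Call $v\in[t]$ \emph{new} at step $i$ if the label $\phi_i(v)$ is in the image of no earlier map, and \emph{final} if it is in the image of no later map. We claim that at each step $1<i<2\ell$,
\begin{equation}\label{eq:newfinal}
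\#\{\text{new vertices}\}+\#\{\text{final vertices}\}\le t-k.
\end{equation}
Suppose $i$ is odd, and let $X$ be the set of final vertices. The labels of $Q$ are shared with $\phi_{i+1}$, so $X\cap Q=\emptyset$. The labels of $P$ are shared with $\phi_{i-1}$, so no vertex of $P$ is new. If an edge of $H$ meets $X$, then its image cannot occur later. It must have occurred earlier, so neither endpoint is new. Every vertex of $X$ lies in $P$ or on an edge. Hence no vertex of $\Gamma_H(P,X)$ is new. This set has at least $|X|+k$ elements, which proves \eqref{eq:newfinal}. For even $i$ the same argument applies with the order of the steps reversed, which exchanges ``new'' and ``final''.

Each label in use is new exactly once and final exactly once. Steps $1$ and $2\ell$ each account for at most $2t$ of these events. By \eqref{eq:newfinal}, the number of labels is therefore at most
\[
m=\ell(t-k)+2t\le\log^4n.
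\]
To specify a paired sequence, first choose a set of $m$ labels containing those in use. There are then at most $m^t$ choices for $\phi_1$. Each later map is already fixed on $P$ or on $Q$, so there are at most $m^{t-k}$ choices for it. Thus
\[
\E\|M_\alpha\|^{2\ell}\le n^m\,m^{t+2\ell(t-k)}\le n^{3t}(m\sqrt n)^{2\ell(t-k)}\le4^\ell\big(\sqrt n\log^4n\big)^{2\ell(t-k)}.
\]
By Markov's inequality, the stated bound fails for $\alpha$ with probability at most $4^{-\ell}\le n^{-12\log n}$. There are at most $\sum_{t\le\log n}2^{\binom t2+2t}\le n^{\log n}$ shapes, and a union bound finishes the proof.
\end{proof}

\subsection{Summing over Shapes---Proof of Lemma~\ref{lem:light}}

\begin{proof}
The \emph{type} of a ribbon with $t$ vertices is obtained by renaming its vertices $1,\dots,t$ in increasing order. Ribbons of the same type differ by a permutation of $[n]$, so they have the same coefficient.

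A type fixes the position of $S$ within $U$ and of $S'$ within $U'$. So the matrix that sums $\chi_T$ over the ribbons of one type is a graph matrix $M_\alpha$, up to renaming rows and columns and padding with zeros. If the type is $j$-light with core $C$, then $t\le2\tau\le\log n$ and $t-k\le t-|C|\le j$. Since $G$ is good, $\|M_\alpha\|\le4(\sqrt n\log^4n)^j$.

A $j$-light type is specified by $t$, by the five subsets $S,U,S',U',C$ of $[t]$, and by a set of edges meeting $[t]\setminus C$. There are at most $(2\tau+1)\,2^{10\tau}\,2^{2\tau j}$ possibilities. By the triangle inequality, a $j$-light matrix has norm at most
\[
(2\tau+1)\,2^{10\tau+2\tau j}\cdot2^j\cdot4\big(\sqrt n\log^4n\big)^j\le\Big(8(2\tau+1)\log^4n\cdot2^{12\tau}\sqrt n\Big)^j\le\beta^j.
\]
The last step uses $\log n\le\tau^2$, which gives $8(2\tau+1)\log^4n\le2^\tau$ for large $n$.
\end{proof}

\end{document}
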